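\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Br}{\mathrm B}
\newcommand{\Bet}{\chi_{\mathrm{Bet}}}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Construction of Motivic Iterated Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jafari attached elements of the Bloch--K\v r\'\i\v z Hopf algebra to three families of iterated integrals on the affine line, among them all multiple zeta values, and computed their Hodge realization. We give a shorter proof. The cycles come from one recursion, and their admissibility is read off from a subadditive order of pole, without any trees. The realization is computed by transporting a flat connection along the path of integration. The proof covers slightly more: two values may be repeated at will among otherwise distinct arguments.
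\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mixed Tate motives over a field $F$ can be defined, following Bloch and K\v r\'\i\v z \cite{BK}, as graded comodules over a Hopf algebra made of algebraic cycles. Put $\Box={\mathbb P}^1\setminus\{1\}$. A face of $\Box^m$ is obtained by setting some coordinates, possibly none, equal to $0$ or $\infty$. A cycle is admissible if its support meets every face properly. Let $\Alt$ be the projector onto cycles that change sign when two coordinates are exchanged or one is inverted. The alternating admissible $\Q$-cycles of codimension $r$ in $\Box_F^{2r-p}$ form a space $\N_F^p(r)$. With the product $\Alt(Z\times Z')$ and the differential
$$dZ=\sum_i(-1)^{i-1}(Z|_{z_i=0}-Z|_{z_i=\infty}),$$
these spaces make up a commutative differential graded algebra (DGA) $\N_F$. The Hopf algebra is $\chi_F=H^0\Br(\N_F)$, where $\Br$ is the bar complex. For $f\in F^\times$ we write $\ell(f)=\Alt(f)\in\N_F^1(1)$, with $\ell(1)=0$.

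Consider a sequence $A=(a_0;a_1,\dots,a_n;a_{n+1})=(a_0;w;a_{n+1})$. We call $w$ its word, $a_1,\dots,a_n$ its letters and $n$ its length. For complex $a_i$, the iterated integral
$$\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\dots\circ\frac{dt}{t-a_n},$$
regularized if it diverges, is a period of a framed mixed Hodge--Tate structure $\I^{\mathcal H}(A)$. The problem is to lift this structure to $\chi_F$. We do so for two classes of sequences.
\begin{enumerate}
\item[(I)] $a_i\ne a_{i+1}$ for $1\le i\le n$.
\item[(II)] Two elements $\alpha\ne\beta$ of $F$ are fixed, and every letter other than $\alpha,\beta$ occurs only once among $a_0,\dots,a_{n+1}$.
\end{enumerate}
Class I consists of the sequentially distinct sequences of \cite{J}. Class II contains the other two families treated there: the binary sequences, whose letters all lie in $\{\alpha,\beta\}$, and the $\alpha$-generic ones, in which only $\alpha$ is repeated.

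\begin{thm}\label{main}
Fix one of these classes. For $A$ in the class there are explicit elements $\I(A)\in\chi_F(n)$, equal to $1$ if $n=0$ and to $0$ if $n>0$ and $a_0=a_{n+1}$, with the following properties.
\begin{enumerate}
\item Summing over $0=i_0<\dots<i_{k+1}=n+1$,
$$\Delta\I(A)=\sum\I(a_0;a_{i_1},\dots,a_{i_k};a_{n+1})\otimes\prod_{p=0}^k\I(a_{i_p};a_{i_p+1},\dots,a_{i_{p+1}-1};a_{i_{p+1}}).$$
If the sequence in the left factor leaves the class, the right factor is zero and the term is omitted.
\item In class II, if all the sequences involved belong to the class, then
\begin{gather*}
\I(a;u;b)\,\I(a;v;b)=\sum_{\text{shuffles $w$ of $u,v$}}\I(a;w;b),\qquad
\I(a;w;c)=\sum_{w=uv}\I(a;u;b)\,\I(b;v;c),\\
\I(a;a_1,\dots,a_n;b)=(-1)^n\,\I(b;a_n,\dots,a_1;a).
\end{gather*}
\item For every embedding $F\subset\C$, the Hodge realization of $\I(A)$ is $\I^{\mathcal H}(A)$.
\end{enumerate}
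\end{thm}

Class I gives the multiple logarithms $Li_{1,\dots,1}(z_1,\dots,z_n)$ for which no product of consecutive $z_i$ is $1$. Class II gives all multiple polylogarithms in one variable and all multiple zeta values, convergent or not. It also gives the motivic torsor of paths on ${\mathbb P}^1\setminus\{0,1,\infty\}$ (Corollary \ref{torsor}). The realization theorem of \cite{J} is stated for an axiomatic ``integration theory'', and we recover that form in Proposition \ref{axiom}.

As in \cite{J}, the Hodge realization is the one defined by integrals over topological chains \cite[\S8]{BK}; we do not discuss its comparison with \cite[\S7]{BK}. We use the chains of Hanamura, Kimura and Terasoma \cite{HKT}, which make the definition unconditional. The results we quote serve to define the two sides of (3), and are stated in Appendix B.

The method is to let the last entry of $A$ be a variable $s$. The required boundary of each cycle is then a closed cycle over the $s$-line, built from shorter sequences. We check that it has at most simple poles and no residues, and we contract the line to the initial point.

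\begin{rem}
Cycles for generic sequences, and the chains swept out by them, are due to Gangl, Goncharov and Levin \cite{GGL} and to Furusho and Jafari \cite{FJ}. From \cite{J} we keep the cut equation, the cycles for class I, the use of shuffles for divergent words, and the comparison map in Lemma \ref{criterion}. The closest work for class II is that of Soud\`eres \cite{S1,S2}. For the letters $0,1$ he builds two families of cycles, with empty fibre at $0$ and at $1$ respectively, by pulling back along the multiplication of $\A^1$. Their boundaries are governed by Ihara's special derivations, which he handles with trees and Lyndon words. Two such families also occur in \cite{J}. We use both this homotopy and these derivations. The path algebra of Section 2 is Goncharov's \cite{G2}, and flat connections as a description of comodules go back to \cite{KM}. For more abstract constructions of the motivic fundamental group see \cite{EL,Gu}.

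What we add is a shorter route through these ideas. The order of pole replaces the face-by-face study of trees. The single cancellation \eqref{cancel} replaces the six-term cycles and the involution on decorated trees in \cite{J}. The coproduct and the relations follow from Leibniz rules.
\end{rem}

\section{A Connection on Sequences}

In this section the entries of sequences lie in an arbitrary set. We write $A^\circ=(a_0;a_{n+1})$ for $A$ with all its letters deleted.

\begin{defn}
A \emph{cut} of $A$ is a choice of $0\le i<j\le n$. Its inner part is $A''=(a_i;a_{i+1},\dots,a_j;a_{j+1})$, and its outer part $A'$ is $A$ with $a_{i+1},\dots,a_j$ deleted. The cut is \emph{proper} if $(i,j)\ne(0,n)$. A class $\cS$ of sequences is \emph{closed} if, for every cut of a member of $\cS$, we have $A''\in\cS$, and also $A'\in\cS$ unless $a_i=a_{j+1}$.
\end{defn}

Classes I and II are closed. Let $\rho$ assign to each sequence of positive length an element of degree one in a commutative DGA, with $\rho(a;w;a)=0$. A function given only on $\cS$ is extended by zero. We say that $\rho$ is \emph{flat} at $A$ if
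$$d\rho(A)=R(A),\qquad\text{where}\quad R(A)=-\sum_{\text{proper cuts}}\rho(A')\rho(A'').$$

Let $\Omega_{B,A}$ be the sum of $\rho(A'')$ over all cuts of $A$ with $A'=B$. The matrix $\Omega$ acts on formal sums of sequences by $B\Omega=\sum_A\Omega_{B,A}A$. Thus it inserts a block of letters into one gap of $B$, in all possible ways. For the gluing product $(a;u;b)(b;v;c)=(a;ubv;c)$ we therefore have
\begin{equation}\label{leibniz}
(BC)\Omega=(B\Omega)C+B(C\Omega).
\end{equation}
Define a matrix with entries in the bar complex by
$$T=1+[\Omega]+[\Omega|\Omega]+\cdots,\qquad T(A)=T_{A^\circ,A}.$$
Each entry is a finite sum.

\begin{lem}\label{flat}
Let $\cS$ be closed and $A\in\cS$.
\begin{enumerate}
\item If $\rho$ is flat at all shorter members of $\cS$, then $dR(A)=0$.
\item If $\rho$ is flat on $\cS$, then $T_{B,A}$ is a cocycle, and is zero for $B\notin\cS$.
\item The coproduct of $T(A)$ is given by the formula of Theorem \ref{main}(1).
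\end{enumerate}
\end{lem}
{\bf Proof.} The curvature $\Theta=d\Omega+\Omega^2$ also satisfies \eqref{leibniz}: the cross terms in $(BC)\Omega^2$ cancel because the entries of $\Omega$ are odd. Every sequence is a product of sequences of length zero. Hence $\Theta$ is built from $\kappa(A)=\Theta_{A^\circ,A}=d\rho(A)-R(A)$ in the way $\Omega$ is built from $\rho$. The $(A^\circ,A)$ entry of the identity $d\Theta=\Theta\Omega-\Omega\Theta$ reads
$$-dR(A)=\sum_{\text{proper cuts}}\bigl(\kappa(A')\rho(A'')-\rho(A')\kappa(A'')\bigr),$$
which gives (1).

In (2), the columns of $\Omega$ indexed by $\cS$ are supported on $\cS$, and those of $\Theta$ vanish. It remains to note that $dT=-\sum[\Omega|\dots|\Theta|\dots|\Omega]$.

Iterating \eqref{leibniz} distributes the successive factors $\Omega$ between $B$ and $C$ in all ways. This is the shuffle product, so $(BC)T=(BT)(CT)$. Hence $T_{B,A}$ is the sum, over the ways of writing $B=(a_{i_0};\dots;a_{i_{k+1}})$, of the products $\prod_pT(a_{i_p};a_{i_p+1},\dots;a_{i_{p+1}})$. Substitute this in $\Delta T(A)=\sum_BT(B)\otimes T_{B,A}$ to get (3).\qed

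\medskip
Now identify $(a;w;b)$ with the monomial $X_w$ in noncommuting variables $X_c$. Let $\Omega^{ab}$ and $T^{ab}$ be the blocks of our matrices with end points $a,b$, so that $1\cdot T^{ab}=\sum_wT(a;w;b)X_w$. We use the coproduct for which the $X_c$ are primitive. A series with constant term $1$ is group-like exactly when its coefficients satisfy the shuffle relations.

\begin{lem}\label{additive}
Suppose that $\rho(a;w;b)=\theta_a(w)-\theta_b(w)$, where each $\theta_a=\sum_w\theta_a(w)X_w$ is a Lie series with coefficients of degree one.
\begin{enumerate}
\item $\sum_wR(a;w;b)X_w=R_a-R_b$ for Lie series $R_a$, with $R_a=0$ if $\theta_a=0$.
\item $(fg)T^{ac}=(fT^{ab})(gT^{bc})$ for scalar series $f,g$, and $T^{ab}$ takes group-like series to group-like series.
\item The elements $T(A)$ satisfy the relations of Theorem \ref{main}(2).
\end{enumerate}
\end{lem}
{\bf Proof.} Let $D$ be the derivation with $D(X_c)=X_c\theta_c-\theta_cX_c$. By the definition of $\Omega$,
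$$X_w\Omega^{ab}=\theta_aX_w+D(X_w)-X_w\theta_b.$$
Multiply on the left by $-\rho(a;w;b)$ and sum over $w$. Since the coefficients are odd and $\theta_a(\theta_a-\theta_b)+(\theta_a-\theta_b)\theta_b=\theta_a^2-\theta_b^2$, we get (1) with
$$R_a=\tfrac12[\theta_a,\theta_a]-\sum_w\theta_a(w)D(X_w).$$
The same formula shows that $(fg)\Omega^{ac}=(f\Omega^{ab})g+f(g\Omega^{bc})$. It also shows that $\Omega^{ab}$ is a coderivation, because $\theta_a$, $\theta_b$ and the $D(X_c)$ are primitive. Iterating these two rules as in Lemma \ref{flat} gives (2).

Taking $f=g=1$ gives the shuffle and composition relations. It also shows that $1\cdot T^{ba}$ is the inverse of $1\cdot T^{ab}$. The inverse of a group-like series is obtained by reversing each word and multiplying by $(-1)^{\text{length}}$, which is the last relation.\qed

\section{The Cycles}

Let $K=F(s)$, and let $W\in\N_K$ have codimension $r$ in $\Box^m$. Write $\overline W$ for its closure in $\A^1\times\Box^m$, and $|W|_c$ for the fibre of the support of $\overline W$ over a closed point $c\in\A^1$.

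\begin{defn}
The \emph{order} of $W$ at $c$ is
$$e_c(W)=\max_{\text{faces }Q}\bigl(r-\codim_Q(|W|_c\cap Q)\bigr).$$
We call $W$ \emph{regular} at $c$ if $e_c(W)\le0$, and \emph{empty} at $c$ if $|W|_c=\emptyset$, that is, if $e_c(W)=-\infty$. Its \emph{residues} are the cycles defined by
$$d\overline W=\overline{dW}+\sum_c\{c\}\times\Res_cW.$$
\end{defn}

Here $d\overline W$ makes sense because no component of $\overline W$ lies in a proper face. For example, $\ell(f)$ has order $1$ at the zeros and poles of $f$, is regular elsewhere, and is empty where $f=1$. Its residue at $c$ is $\operatorname{ord}_cf$.

The components of $\overline W$ are flat over $\A^1$, so the closure of $W\times W'$ is $\overline W\times_{\A^1}\overline{W'}$. Counting dimensions gives
\begin{equation}\label{order}
e_c(W+W')\le\max(e_c(W),e_c(W')),\qquad e_c(WW')\le e_c(W)+e_c(W').
\end{equation}
In particular a product is empty at $c$ as soon as one factor is. If $W'$ is regular at $c$, it has no residue there, again by dimension. Its fibre $W'|_c$ is then admissible, and taking this fibre commutes with $d$ and with products. The Leibniz rule on the fibre product gives
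\begin{equation}\label{residue}
\Res_c(WW')=(\Res_cW)\,W'|_c\qquad\text{if $W'$ is regular at $c$.}
\end{equation}

\begin{lem}\label{homotopy}
Let $R\in\N_K$ be closed, of order at most $1$ everywhere, and without residues. Suppose that $R$ is regular at $a\in F$ and that $R|_a=0$. Then the cycle
$$h_aR=\Alt\Bigl(\frac{s-t}{a-t},R(t)\Bigr),\qquad t\in\A^1,$$
is admissible, has no residues, and satisfies
$$dh_aR=R,\qquad e_c(h_aR)\le\max(e_c(R),0),\qquad (h_aR)|_a=0.$$
It is empty at $a$ if $R$ is.
\end{lem}
{\bf Proof.} The map $\mu:\A^1\times\Box\to\A^1$, $\mu(s,z)=a+(s-a)/(1-z)$, is flat. By definition $h_aR$ is the alternation of the generic fibre of $V=\mu^*\overline R$. Let $r$ be the codimension of $R$. Since $R$ has order at most $1$, the support of $\overline R$ meets each $\A^1\times Q$ in codimension at least $r$.

Over a point $c\ne a$, closed or generic, $\mu$ identifies the fibre of the support of $V$ with the support of $\overline R$. The faces $z=0$ and $z=\infty$ become $|R|_c$ and $|R|_a$. Over $a$ the fibre is $\Box\times|R|_a$, and as a cycle it is $\Box\times R|_a=0$. So $V$ has no vertical component, and $\overline{h_aR}=\Alt V$. Admissibility and the assertions on orders and fibres follow. Finally,
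$$dV=\overline R-\A^1\times R|_a-\mu^*d\overline R=\overline R,$$
which gives the differential and the residues.\qed

\medskip
Fix class I or class II. A sequence is \emph{allowed} if it satisfies the condition defining the class, its entries being in $F$ except that the last may be $s$. In class II the \emph{marked} points are $\alpha$ and $\beta$. In class I all elements of $F$ are marked. Put $x^*=x$ for $x\ne0$, and $0^*=1$.

We construct $\omega_a(w)\in\N_K^1(n)$ for each allowed $(a;w;s)$ of length $n\ge1$. These cycles determine a function $\trho$ on allowed sequences: for $b\in F$,
$$\trho(a;w;s)=\omega_a(w),\qquad
\trho(a;w;b)=\begin{cases}\omega_a(w)|_b&\text{in class I,}\\ \omega_a(w)-\omega_b(w)&\text{in class II.}\end{cases}$$
In length one put
$$\omega_a(c)=\begin{cases}
\ell\Bigl(\dfrac{s-c}{c'-c}\Bigr)-\ell\Bigl(\dfrac{(a-c)^*}{c'-c}\Bigr)&\text{in class II, if }\{c,c'\}=\{\alpha,\beta\},\\[3mm]
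\ell\Bigl(\dfrac{s-c}{(a-c)^*}\Bigr)&\text{otherwise.}
\end{cases}$$
In the first line, $\omega_a(c)$ depends on $a$ only through a constant cycle. In length $n\ge2$ put
\begin{equation}\label{recursion}
\omega_a(w)=h_aR(a;w;s),
\end{equation}
where $R$ is formed from $\trho$. For instance, $\{\alpha,\beta\}=\{0,1\}$ gives Totaro's dilogarithm cycle $\omega_0(1,0)=-\Alt(1-s/t,\,1-t,\,t)$.

\begin{prop}\label{cycles}
The recursion is well defined and $\trho$ is flat on allowed sequences. Moreover:
\begin{enumerate}
\item[(a)] $\omega_a(w)$ has order at most $1$ everywhere. In class I it is regular at $c$ unless $w$ ends in $c$. In class II it is regular at $c$ unless $w=c$ or $c$ is an unmarked letter of $w$.
\item[(b)] $\Res_c\omega_a(w)$ is $1$ if $w=c$, and $0$ otherwise.
\item[(c)] If $w\ne a$, then $\omega_a(w)$ is regular at $a$ with fibre $0$, and it is empty at $a$ when $a$ is marked.
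\item[(d)] In class II, $\sum_w\omega_a(w)X_w$ is a Lie series.
\end{enumerate}
\end{prop}
{\bf Proof.} In length one this is read off from the formulas. Note that $\trho(a;w;a)=0$, by (c) in class I and by definition in class II.

Let $A=(a;w;s)$ be allowed, with $w=a_1\dots a_n$ and $n\ge2$, and assume the proposition in smaller length. We check the hypotheses of Lemma \ref{homotopy} for $R=R(A)$. It is closed by Lemma \ref{flat}(1). If $w=cc$, we are in class II and $R=-\omega_a(c)^2=0$. So assume that $w$ is not of this form.

\emph{The fibre at $a$.} Each $\trho(A')$ is some $\omega_a(w')$. If $a$ is unmarked, it is not a letter. Then all factors in $R$ are regular at $a$, and $R|_a=0$ by (c). If $a$ is marked, $\omega_a(w')$ is empty at $a$ unless $w'=a$. In that case $A''$ is $(a;v;a)$, or $(a;v;s)$ with $v\ne a$, so $\trho(A'')$ is zero or empty at $a$. Hence $R$ is empty at $a$.

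\emph{The order at $c$.} The cuts having a part of the form $(\,\cdot\,;c;s)$ contribute to $-R$ the terms
\begin{align*}
M_1&=\omega_a(c)\,\omega_c(v)&&\text{if }w=cv,\\
M_2&=\omega_a(c)\,\trho(a;u;c)-\omega_{a_{n-1}}(c)\,\omega_a(u)&&\text{if }w=uc.
\end{align*}
Here $u,v\ne c$. We apply \eqref{order} in three cases.

In class I, a cut with $j<n$ contributes a constant times $\omega_a(w')$, where $w'$ ends in $a_n$. A cut with $j=n$ contributes $\omega_a(a_1\dots a_i)\,\omega_{a_i}(a_{i+1}\dots a_n)$. Its first factor is regular away from $a_i$, and its second factor is empty at $a_i$. Thus $R$ has order at most $1$, and is regular away from $a_n$.

In class II with $c$ unmarked, $c$ is a letter of at most one part of each cut. Thus $e_c(R)\le1$, and $R$ is regular at $c$ unless $c$ is a letter of $w$.

In class II with $c$ marked, the cycles $\omega_b(c)$ differ from one another by constants. So all factors outside $M_1,M_2$ are regular at $c$, and $M_1$ is empty at $c$. Modulo cycles regular at $c$,
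\begin{equation}\label{cancel}
M_2\equiv\omega_a(c)\bigl(\trho(a;u;c)-\omega_a(u)\bigr)=-\omega_a(c)\,\omega_c(u),
\end{equation}
which is also empty at $c$. Thus $R$ is regular at $c$.

\emph{The residue at $c$.} We have just seen that each product in $R$ has a factor regular at $c$. Also $\trho(\,\cdot\,;\cdot\,;b)$ has no residues for $b\in F$. By \eqref{residue} and (b), only $M_1$ and $M_2$ can contribute. By (c) and the definition of $\trho$,
$$\Res_cM_1=\omega_c(v)|_c=0,\qquad\Res_cM_2=\trho(a;u;c)|_c-\omega_a(u)|_c=0.$$
Lemma \ref{homotopy} now gives (a), (b), (c) and flatness at $(a;w;s)$.

\emph{The end point $b\in F$.} In class I we have $b\ne a_n$, and we take the fibre at $b$ of the equation $d\omega_a(w)=R$. Both factors of each term are regular at $b$, except for cuts with $j=n$ and $a_i=b$. Those terms are empty at $b$, and the corresponding terms of $R(a;w;b)$ vanish too. So $\trho$ is flat at $(a;w;b)$.

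In class II, being allowed is unaffected by permuting letters and passes to subsequences. Apply Lemma \ref{additive}(1) with $\theta_s=0$ and with $\theta_a$ the part of $\sum\omega_a(v)X_v$ of length less than $n$. It gives $R(a;w;b)=R(a;w;s)-R(b;w;s)$, and hence flatness. It also gives (d), because $h_a$ is linear.\qed

\begin{defn}
For an allowed sequence $A$ with entries in $F$, define $\rho(A)\in\N_F^1$ to be $\trho(A)$ in class I and $\trho(A)|_\alpha$ in class II. Let $\I(A)\in\chi_F$ be the class of the element $T(A)$ formed from $\rho$.
\end{defn}

The fibre at $\alpha$ exists by (a) and because $\trho(a;\alpha;b)$ is constant. The function $\rho$ is flat, so Lemma \ref{flat} shows that $\I(A)$ is defined and proves Theorem \ref{main}(1). In class II we have $\rho(a;w;b)=\theta_a(w)-\theta_b(w)$ on allowed sequences, where $\theta_a=\sum_w\rho(a;w;\alpha)X_w$ is a Lie series by (d). We extend $\rho$ to all sequences by this formula, which does not change $T_{B,A}$ for allowed $A$. Lemma \ref{additive} then proves Theorem \ref{main}(2).

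\section{The Hodge Realization}

The construction commutes with field extensions, so we take $F=\C$. We use the algebra of chains $\D$, the period map $\lambda$, the ring $\Bet\subset\chi_\C\otimes\C$ and the series $\Phi(\gamma)$ of Appendix B. Fix a finite set $S$ of letters. For a path $\gamma$ from $x$ to $y$ and $B=(x;v;y)$, let $\Phi_\gamma(B)$ be the coefficient of $X_v$ in $\Phi(\gamma)$. For $A=(x;w;y)$ put
$$Z_\gamma(A)=\sum_B\Phi_\gamma(B)\,T_{B,A}.$$

\begin{lem}\label{criterion}
If $Z_\gamma(A)\in\Bet$ for all $\gamma$, then the realization of $\I(A)$ is $\I^{\mathcal H}(A)$.
\end{lem}
{\bf Proof.} The graded map $X_v\mapsto T_{(x;v;y),A}$ sends $\Phi(\gamma)$ to $Z_\gamma(A)$, so it is a morphism of mixed Hodge--Tate structures. It sends $1$ to $\I(A)$, and on words of length $n$ it takes the coefficient of $X_w$. So it respects the frames.\qed

\medskip
To produce elements of $\Bet$ we sweep cycles along paths. Let $W\in\N^k_{\C(s_1,\dots,s_k)}(r)$, with closure $\overline W$ in $\A^k\times\Box^m$, where $m=2r-k$. Let $P$ be an oriented compact polytope of dimension $k$, and $\sigma:P\to\C^k$ a continuous semi-algebraic map. We call $W$ \emph{regular along $\sigma$} if the fibres of the support of $\overline W$ over $\sigma(P)$ meet every face in codimension at least $r$.

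In that case the inverse image $Y\subset P\times\Box^m$ of the support has real dimension at most $k+2(m-r)=m$. Pull back the cohomology class with supports of $\overline W$, and cap it with the fundamental class of $P\times\Box^m$. This gives an $m$-dimensional Borel--Moore class on $Y$ relative to its part over $\partial P$. Being of top dimension, the class is a semi-algebraic chain. Its projection to $\Box^m$ is the \emph{sweep} $W_\sigma$.

\begin{lem}\label{sweep}
If $W$ is regular along $\sigma$, then $W_\sigma\in\D^0$ and
$$d(W_\sigma)=(dW)_\sigma+W_{\sigma|\partial P},$$
the terms on the right being defined in the same way. On a facet mapped into a hyperplane, $W$ may be replaced by its restriction to that hyperplane. If $k<r$, then $\lambda(W_\sigma)=0$.
\end{lem}
{\bf Proof.} Counting dimensions fibre by fibre over $P$ and over $\partial P$ shows that $W_\sigma$ and its boundary are admissible. The boundary formula for cap products gives $\delta W_\sigma=W_{\sigma|\partial P}$. A face map is the cap product with the class of the face, and cycle classes take proper intersections to cup products. We may therefore intersect $\overline W$ with a face, or with a hyperplane of $\A^k$, before sweeping. A component of such an intersection that does not dominate its base has only fibres of excess dimension. It therefore misses $Y$ and can be dropped.

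Finally, $W_\sigma$ lies in the projection of $\overline W$, which has complex dimension at most $r$. If $k<r$ then $m>r$, and every holomorphic $m$-form vanishes on this set.\qed

\medskip
For the next proposition let $x\ne y$, and in class II let $y=\alpha$. Call an allowed sequence $(x;v;y)$ \emph{good} if $v$ does not end in $y$ and, in class II, does not begin with $x$. In class I every allowed sequence is good. A block inserted between two equal entries has coefficient zero. Hence, if $B$ is good and $\Omega_{C,B}\ne0$, then $C$ is good.

\begin{prop}\label{transport}
If $A$ is good, then $Z_\gamma(A)\in\Bet$.
\end{prop}
{\bf Proof.} It suffices to find $\xi_B\in\D^0$, for all good $B$, such that
\begin{equation}\label{horizontal}
d\xi_B=\sum_C\xi_C\,\Omega_{C,B},\qquad\lambda(\xi_B)=\Phi_\gamma(B).
\end{equation}
Indeed $\sum_B\xi_B\otimes T_{B,A}$ is then a cocycle by \eqref{bar}, and $\lambda\otimes1$ maps it to $Z_\gamma(A)$.

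Choose $\gamma$ piecewise linear, with $\gamma(t)=x+t$ for $t\le\varepsilon$, and with interior avoiding $S\cup\{x,y\}$. Let $\sigma(t_1,\dots,t_k)=(\gamma(t_1),\dots,\gamma(t_k))$ on the simplex $\Delta_k=\{0\le t_1\le\dots\le t_k\le1\}$. For good $B=(x;v;y)$, expand the element $T(x;v;s)$ formed from $\trho$ as $\sum[W_1|\dots|W_k]$. A term records a way of building $v$ by $k$ insertions, and $W_i$ is the value of $\trho$ on the $i$-th block with its two neighbours. Discard the terms with a zero factor; all intermediate sequences are then allowed. Put
$$\xi_B=\sum\langle W_1|\dots|W_k\rangle,\qquad\langle W_1|\dots|W_k\rangle=\bigl(W_1(s_1)\cdots W_k(s_k)\bigr)_\sigma,$$
with $\xi_B=1$ if $v$ is empty, and with one modification described below.

\emph{Regularity.} All $W_i$ are regular along the interior of $\gamma$. Suppose $W_i$ is not regular at the marked point $y$. By Proposition \ref{cycles}(a), the word ends in $y$ after the $i$-th insertion. Since $v$ does not, some later factor is $W_j=\omega_y(u)$ with $u$ not ending in $y$. This factor is empty at $y$, and $t_i=1$ forces $t_j=1$. So the fibre of the product is empty there.

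If $x$ is unmarked, all $W_i$ are regular at $x$ and $W_1|_x=0$. If $x$ is marked, then $W_1=\omega_x(u)$ is empty at $x$ unless $u=x$, and $t_i=0$ forces $t_1=0$. So the product is regular along $\sigma$ unless $u=x$.

If $u=x$, then $v$ begins with $x$ and we are in class I. Here $W_1=\ell(s-x)$, and if $k\ge2$ then $W_2=\omega_x(u')$ with $u'\ne x$ is empty at $x$. For these terms we let $s_1$ start at $x+1$. Precisely, let $\tau\mapsto g(\tau,t)$ go straight from $x+1$ to $\gamma(\varepsilon)$ and then follow $\gamma$ to $\gamma(t)$. Replace $\sigma$ by the map
$$[0,1]\times\Delta_{k-1}\to\C^k,\qquad(\tau,t_2,\dots,t_k)\mapsto\bigl(g(\tau,t_2),\gamma(t_2),\dots,\gamma(t_k)\bigr),$$
reading $t_2=1$ if $k=1$. Now $s_1=x$ forces $t_2=0$, where $W_2$ is empty, so the product is regular. The facets $\tau=0$ and $t_2=0$ contribute nothing. The others correspond to those of $\Delta_k$, and on the facet $\tau=1$ the map is the unmodified one with $s_1=s_2$.

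\emph{The differential.} We have $\partial\Delta_k=\sum_{i=0}^k(-1)^{i-1}\{t_i=t_{i+1}\}$, where $t_0=0$ and $t_{k+1}=1$. The initial facet contributes zero. So Lemma \ref{sweep} gives
\begin{align*}
d\langle W_1|\dots|W_k\rangle={}&\sum_{i=1}^k(-1)^{i-1}\langle\dots|dW_i|\dots\rangle+\sum_{i=1}^{k-1}(-1)^{i-1}\langle\dots|W_iW_{i+1}|\dots\rangle\\
&+W_k|_y\cdot\langle W_1|\dots|W_{k-1}\rangle.
\end{align*}
In $d\xi_B$ the first two sums cancel, because $\trho$ is flat. If the word before the last insertion ends in $y$, then $W_k$ is empty at $y$ and the last term is absent. Otherwise that word defines a good $C$, and $W_k|_y$ is the corresponding summand of $\Omega_{C,B}$. In class II this uses $\omega_\alpha(u)|_\alpha=0$ for $u\ne\alpha$. This proves the first equation of \eqref{horizontal}.

\emph{The period.} By Lemma \ref{sweep}, only terms that insert one letter at a time contribute. For $W_i=\ell(f_i)$, the period is the iterated integral of the forms $d\log f_i/2\pi i$. Extended linearly, $d\log$ takes $\trho(a;c;b)$ to $0$ for $b\in F$, and $\trho(a;c;s)$ to $ds/(s-c)$. Hence the only term that survives appends the letters of $v$ in order, and its period is $\Phi_\gamma(B)$. For a modified term the first integration gives $\log(\gamma(t_2)-x)$, which is exactly the regularization at $x$.\qed

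\medskip
{\bf Proof of Theorem \ref{main}(3).} In class I with $x\ne y$, apply Proposition \ref{transport} and Lemma \ref{criterion}. If $x=y$ and $n>0$, then $\I(A)=0$. Also $\I^{\mathcal H}(A)=0$, since the constant path splits off the first frame.

In class II, the series $Z_\gamma=\sum_wZ_\gamma(x;w;y)X_w$ equals $\Phi(\gamma)T^{xy}$. By Lemma \ref{additive}(2) it is group-like, and $Z_{\gamma\gamma'}=Z_\gamma Z_{\gamma'}$. We show that its allowed coefficients lie in the ring $\Bet$.

A path from $1$ to $f$ in $\C^\times$ shows that $[\ell(f)]+(\log f)/2\pi i\in\Bet$. Now $\rho(x;c;y)$ has the form $\ell(f)-\ell(f')$ with $f/f'=(y-c)^*/(x-c)^*$. This settles words of length one.

Next let $x\ne y=\alpha$, and write $w=x^ivy^j$ with $(x;v;y)$ good. The shuffle product of $x^i$, $v$ and $y^j$ is $w$ plus rearrangements of $w$ with smaller $i+j$. The words $x^i$ and $y^j$ are multiples of shuffle powers of a letter. So Proposition \ref{transport} and induction on $i+j$ settle this case.

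Finally, every path from $x$ to $y$ is a product of paths of the kind just treated, starting at $x$, $y$ or $\beta$, and of their inverses. Subwords of $w$ are allowed for all these end points. Lemma \ref{criterion} completes the proof.\qed

\begin{cor}\label{torsor}
Let $\{\alpha,\beta\}=\{0,1\}$ and $x,y\in F$. The matrix $T^{xy}$ makes $\Q\langle\langle X_0,X_1\rangle\rangle$ a pro-object in graded $\chi_F$-comodules, compatibly with composition of paths. For $F\subset\C$, its realization is the pro-unipotent torsor of paths from $x$ to $y$ on ${\mathbb P}^1\setminus\{0,1,\infty\}$.
\end{cor}
{\bf Proof.} All words are allowed. The coaction is $X_v\mapsto\sum_wT_{(x;v;y),(x;w;y)}\otimes X_w$, and composition is Lemma \ref{additive}(2). We have shown that every $\Phi(\gamma)$ lies in the Betti space of the realization. So on each truncation the identity is a bijective morphism of mixed Hodge--Tate structures, hence an isomorphism.\qed

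\medskip
We end with the axiomatic form of the theorem. An \emph{integration theory} in the sense of \cite{J} gives cycles $\rho_k(A)\in\N^k_{F(s_1,\dots,s_k)}(n)$ that vanish for $k>n$ and satisfy
$$\rho_n(A)=\prod_{i=1}^n\ell\bigl(c_i(s_i-a_i)\bigr),\qquad d\rho_k(A)=-\delta'\rho_{k+1}(A)+\sum_{\text{proper cuts}}\rho(A'')\rho_k(A').$$
Here the $c_i$ are nonzero constants, and $\delta'$ is the alternating sum of the restrictions to $s_1=a_0$, $s_1=s_2$, \dots, $s_k=a_{n+1}$. The function $\rho$ is $\delta'\rho_1$. It is zero when $a_0=a_{n+1}$, and in length one a restriction to $s_1=a_1$ is read at $a_1+1$. Applying $\delta'$ shows that $\rho$ is flat. The theory is \emph{permuting} if $\rho_k$ does not depend on the end points and the $\rho_1(w)$ are the coefficients of a Lie series.

Call $A$ \emph{convergent} if $a_0\ne a_1$ and $a_n\ne a_{n+1}$. For such $A$ we understand the $\rho_k(A)$ to be regular along the simplices $\sigma$. This is tacit in \cite[\S4]{J}, where their sweeps are used as admissible chains.

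\begin{prop}\label{axiom}
For an integration theory, $(-1)^nT(A)$ has realization $\I^{\mathcal H}(A)$ if $A$ is convergent, and for all $A$ if the theory is permuting.
\end{prop}
{\bf Proof.} We may assume $a_0\ne a_{n+1}$. For convergent $B$ of positive length put $\xi_B=\sum_k(-1)^k\rho_k(B)_\sigma$. The oriented boundary of $\Delta_k$ corresponds to $-\delta'$. By Lemma \ref{sweep} the terms with $\delta'$ telescope, and we get the first equation of \eqref{horizontal}. Only the top value of $k$ contributes to the period, so the second equation holds after each $X_c$ is replaced by $-X_c$ in $\Phi(\gamma)$. The proof of Lemma \ref{criterion} gives the claim. For a permuting theory Lemma \ref{additive} applies, and the shuffle argument above removes the convergence condition.\qed

\begin{rem}
The sign comes from the orientation used in \cite{J}, where $\rho(a;c;b)$ represents $(a-c)/(b-c)$. It disappears on multiplying $\N(n)$ by $(-1)^n$. Up to this sign, the one non-permuting theory constructed in \cite{J} has the cycles of our class I, so its divergent sequences are covered by Theorem \ref{main}. Indeed, its recursion is \eqref{recursion} without the cuts $j<n$. Those cuts contribute nothing, because a double pullback by $\mu$ is symmetric in the two new coordinates.
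\end{rem}

\appendix
\section{Conventions for the Bar Complex}

Let $\N\to\D$ be a morphism of commutative DGA's and $\N^+=\bigoplus_{r>0}\N(r)$. The bar complex is $\Br(\D,\N)=\D\otimes\bigoplus_k(\N^+[1])^{\otimes k}$, a commutative DGA under the shuffle product. We need its differential only for $\xi\in\D^0$ and $W_i\in\N^1$:
\begin{equation}\label{bar}
\begin{split}
d(\xi\otimes[W_1|\dots|W_k])={}&d\xi\otimes[W_1|\dots|W_k]-\xi W_1\otimes[W_2|\dots|W_k]\\
&-\xi\otimes\sum_i[\dots|dW_i|\dots]-\xi\otimes\sum_i[\dots|W_iW_{i+1}|\dots].
\end{split}
\end{equation}
Taking the augmentation $\N\to\Q$ gives $\Br(\N)$. Its coproduct $\Delta$ is deconcatenation.

\section{The Two Hodge--Tate Structures}

We use the conventions of \cite{J}. A mixed Hodge--Tate structure is a finite-dimensional graded $\Q$-space $H=\bigoplus H_{2r}$ with a Betti subspace. This is a $\Q$-form of $H\otimes\C$ for which the increasing weight filtration is rational and which induces $H_{2r}$ on each graded piece. An $n$-frame is a vector in $H_0$ together with a linear form on $H_{-2n}$. Framed structures are identified when a morphism between them respects the frames.

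\emph{Paths} (see \cite[\S5]{G1}). For a finite set $S\subset\C$ and a path $\gamma$ from $x$ to $y$ in $\C\setminus S$, put
$$\Phi(\gamma)=\sum_k\ \sum_{c_1,\dots,c_k\in S}(2\pi i)^{-k}\Bigl(\int_\gamma\frac{dt}{t-c_1}\circ\dots\circ\frac{dt}{t-c_k}\Bigr)X_{c_1}\cdots X_{c_k}.$$
An end point in $S$ carries the tangent vector $1$. One then integrates over $[\eta,1-\eta]$ and takes the constant term, as $\eta\to0$, of the asymptotic polynomial in $\log\eta$. The series $\Phi(\gamma)$ is group-like and homotopy invariant, and $\Phi(\gamma\gamma')=\Phi(\gamma)\Phi(\gamma')$.

Give each $X_c$ weight $-2$ and discard words of length greater than $n$. The span of the $\Phi(\gamma)$ is then the Betti space of a mixed Hodge--Tate structure. Framed by $1$ and by the coefficient of $X_w$, it is $\I^{\mathcal H}(x;w;y)$. Reversing the tangent vector at $y$, as in \cite{J}, multiplies by $\exp(\pm X_y/2)$ and does not change the span.

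\emph{Cycles.} Consider semi-algebraic $q$-chains in $({\mathbb P}^1_\C)^m$, modulo chains in the divisors $z_i=1$. Such a chain is admissible if it meets each face of $\Box^m$ of complex codimension $j$ in dimension at most $q-2j$. Let $\D^p$ be the sum, over $m-q=p$, of the spaces of alternating $\Q$-chains $\xi$ for which $\xi$ and its topological boundary $\delta\xi$ are admissible. We quote the following from \cite[\S3, Theorems 4.1 and 4.3, Proposition 5.2 and Proposition-Definition 5.5]{HKT}; see also \cite[\S3]{K}.
\begin{enumerate}
\item Cap products with the classes of the faces define a cubical differential $\partial$. It extends the differential of $\N_\C\subset\D$ and commutes with $\delta$. Thus $\D$ is a complex under $d=\partial+(-1)^p\delta$.
\item For $\xi\in\D^0$ the integral $\lambda(\xi)=(2\pi i)^{-m}\int_\xi\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}$ converges absolutely. Extended by zero to other degrees, $\lambda$ vanishes on $d\D$ and on $\N^+\D$.
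\item Let $\Bet$ be the image of $\lambda\otimes1:H^0\Br(\D,\N_\C)\to\chi_\C\otimes\C$. Its intersection with $\bigoplus_{r\le n}\chi_\C(r)\otimes\C$ is the Betti space of a mixed Hodge--Tate structure in which $\chi_\C(r)$ has weight $2r$.
\end{enumerate}
In \cite{HKT} the chains stand to the right of the bar. One passes to the conventions used there by applying the antipode of the bar complex and multiplying a $q$-chain in $\Box^m$ by $(-1)^{m+q(q+1)/2}$, which is $(-1)^r$ on $\N(r)$.

For a $q$-chain $\xi$ and $\xi'\in\D^{p'}$, put $\xi\xi'=(-1)^{qp'}\Alt(\xi\times\xi')$. This makes $\D$ a commutative DGA, and $\lambda$ is multiplicative by Fubini's theorem. Hence $\Bet$ is a ring.

\begin{defn}
The Hodge realization of $u\in\chi_\C(n)$ is the structure in (3), with weights lowered by $2n$, framed by $u$ and the counit. The realization of a graded left comodule $V$ is $V$ itself, with Betti space the vectors of $V\otimes\C$ whose coaction lies in $\Bet\otimes V$.
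\end{defn}

The definition in \cite[Appendix B]{J} is the same recipe for a subalgebra of $\N$ and a suitable algebra of chains with $\delta\xi=0$. When those chains are semi-algebraic, their inclusion in $\D$ induces a morphism respecting the frames, so the two definitions agree.

\end{document}
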